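\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{summ}[thm]{Summary}

\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vare}{\varepsilon}
\newcommand{\cyc}[1]{\langle #1\rangle}

\title{Chords, HNN extensions and\\ cohomology of picture groups of type $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20; 20J06; 20E06}

\begin{document}

\begin{abstract}
Igusa, Todorov and Weyman computed the cohomology ring of the picture group of a quiver of type $A_n$. We give a short proof of their theorem, for every orientation and every coefficient ring, directly from the generators and relations. The picture groups are placed in a larger family of groups in which each nontrivial member is an HNN extension of a smaller one. A single Mayer--Vietoris sequence then gives a basis of the homology consisting of tori, and the cup products are found by evaluating on these tori. The picture space and its asphericity are not used.
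\end{abstract}

\maketitle

\section*{Introduction}

Let $Q$ be a quiver of type $A_n$. Its picture group $G_0(Q)$, introduced by Igusa, Todorov and Weyman \cite{ITW}, has a generator $x_{ab}$ for each positive root, that is, for each pair $0\le a<b\le n$. The relations are some of the commutator relations between elementary triangular matrices, selected according to the orientation of $Q$ (Definition \ref{def: picture group}). For the straight orientation the group had appeared earlier as Loday's Stasheff group \cite{Lo}.

The main theorem of \cite{ITW} describes the cohomology ring of $G_0(Q)$. Each interval $[p,q]\subseteq[0,n]$ with integer endpoints and odd length $2k-1$ carries a Catalan number $C_{k-1}$ of ring generators of degree $k$, called dual blocks. A product of dual blocks is nonzero exactly when their intervals are pairwise disjoint, and the nonzero products form an additive basis. The purpose of this paper is to give an elementary proof of this statement (Theorem \ref{thm: main}).

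The original proof has four parts. A CW complex, the picture space, is built from the cluster complex of $Q$. This space is a $K(\pi,1)$ by a separate theorem of Igusa and Todorov \cite{IT17}; for the straight orientation there is also a $CAT(0)$ proof \cite{I14}. Its cellular homology is computed by means of a weight filtration and generic decompositions of dimension vectors. Finally, the products are obtained from retractions, the K\"unneth formula and a comparison of ranks. The recent survey \cite{IT25} also reaches the homology through the picture space.

Our argument stays with the group. We draw the generators as chords of a circle, and we allow some extra points, called terminals, at which chords may end but may not begin. Turning the last ordinary point into a terminal exhibits the group as an HNN extension (Section \ref{sec1}). In the resulting Mayer--Vietoris sequence, the relevant map either kills a basis element or slides one endpoint of one chord, so its kernel and cokernel are visible (Section \ref{sec2}). The basis obtained in this way consists of tori, and this determines the cup products (Section \ref{sec3}). From homological algebra we need only the Mayer--Vietoris sequence, the cohomology of a torus and the universal coefficient theorem.

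Several ingredients come from earlier work. The idea of treating picture groups as iterated HNN extensions, with injectivity supplied by retractions, is from \cite[Section 3]{IT17}, where it serves to prove asphericity. Basic matchings and blocks are the basic cells and blocks of \cite{ITW} in another notation, and our cancellation of basis elements is a counterpart of the cancellation of non-basic weights there. The encoding of an orientation by upper and lower vertices of a polygon is Reading's \cite{R}; it was applied to quiver representations in \cite{BGMS}. What we add is the family of groups with terminals, and the observation that in this family the homology can be carried through the HNN extensions with an explicit basis.

\section{Picture groups as HNN extensions}\label{sec1}

In this section we recall the presentation of $G_0(Q)$, extend it to configurations with terminals, and describe the effect of making one more point terminal.

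\subsection{Notation}

Let $\vare=(\vare_1,\dots,\vare_{n-1})$ be a sequence of signs. The quiver $Q_\vare$ has vertices $1,\dots,n$, with an arrow $i\leftarrow i+1$ if $\vare_i=+$ and $i\to i+1$ if $\vare_i=-$. Every quiver of type $A_n$ has this form.

Place points $0,1,\dots,n$ on a circle, in this order from left to right. The point $i$ is put on the upper half if $\vare_i=+$ and on the lower half if $\vare_i=-$; the points $0$ and $n$ may go on either half. We speak of \emph{upper} and \emph{lower} points. For $a<b$, the closed chord $ab$ stands for the root $\beta_{ab}=e_{a+1}+\dots+e_b$. Chords with a common endpoint are not disjoint. Two chords $ab$, $cd$ with $a<c$ are disjoint in exactly three cases:
\begin{equation}\label{eq: disjoint}
b<c;\qquad a<c<d<b\ \text{ and }\ \vare_c=\vare_d;\qquad a<c<b<d\ \text{ and }\ \vare_c\ne\vare_b.
\end{equation}
This is the noncrossing condition of \cite[Definition 4.3.3]{ITW}.

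\begin{defn}\label{def: picture group}
The \emph{picture group} $G_0(Q_\vare)$ has one generator $x_{ab}$ for each chord, and the following relations.
\begin{enumerate}
\item[(R1)] $x_{ab}$ and $x_{cd}$ commute if the chords $ab$ and $cd$ are disjoint.
\item[(R2)] For $a<b<c$,
\[
x_{ab}\,x_{bc}\,x_{ab}^{-1}=x_{bc}\,x_{ac}\ \text{ if $b$ is upper},\qquad
x_{ab}^{-1}\,x_{bc}\,x_{ab}=x_{ac}\,x_{bc}\ \text{ if $b$ is lower}.
\]
\end{enumerate}
\end{defn}

\begin{rem}
As in \cite{IT20}, we take the presentation as the definition. In \cite{ITW} it is read off from the walls $D(\beta)$ of the semi-invariant picture. Here $D(\beta)$ consists of the $z\in\RR^n$ for which the Euler form $\cyc{z,\cdot}$ vanishes on $\beta$ and is $\le0$ on the subroots of $\beta$. In type $A_n$ the reading is immediate. In the coordinates $y_0=0$, $y_i=\cyc{z,\beta_{0i}}$,
\[
D(\beta_{ab})=\{y\mid y_a=y_b\text{ and }\vare_m(y_m-y_a)\le0\text{ for }a<m<b\}.
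\]
At a generic point where two walls meet, either $y_a=y_b\ne y_c=y_d$, or $y_a=y_b=y_c$ with $a<b<c$. In the first case the inequalities of the two walls are compatible exactly under \eqref{eq: disjoint}, and the walls cross, giving (R1). In the second case $D(\beta_{ab})$ and $D(\beta_{bc})$ are locally hyperplanes, and $D(\beta_{ac})$ is locally the half hyperplane $y_a=y_c$, $\vare_b(y_b-y_a)\le0$. The two ways around from $y_a>y_b>y_c$ to $y_a<y_b<y_c$ give (R2).
\end{rem}

\subsection{Terminals}

\begin{defn}
A \emph{configuration} $(P,T)$ consists of two finite sets of points of the circle, with every point of $P$ to the left of every point of $T$. Each point is upper or lower, and no two lie on one vertical line. We write $a<b$ if $a$ is to the left of $b$. The points of $T$ are called \emph{terminals}. A \emph{chord of $(P,T)$} is a chord $ab$ with $a\in P$, $b\in P\cup T$ and $a<b$.

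The group $G(P,T)$ has a generator $x_{ab}$ for each chord of $(P,T)$. Its relations are (R1), and (R2) for all $a<b<c$ with $a,b\in P$ and $c\in P\cup T$.
\end{defn}

Thus $G_0(Q_\vare)=G(\{0,\dots,n\},\emptyset)$, and $G(\emptyset,T)$ is trivial.

For the rest of this section let $P\neq\emptyset$. Let $v$ be the rightmost point of $P$ and put $P'=P\setminus\{v\}$. The terminals lie on the part of the circle to the right of $v$, which is an arc having $v$ as one end. Number them $t_1,\dots,t_h$ along this arc, starting from $v$ (Figure \ref{fig}), and put
\[
T_j=\{t_{j+1},\dots,t_h\},\qquad B=G(P',T\cup\{v\}),\qquad A_j=G(P',T_j\cup\{v\})\qquad(1\le j\le h).
\]
The portion of the arc between $v$ and $t_j$ contains $t_1,\dots,t_{j-1}$ and no point of $P'\cup T_j$. This has two consequences.
\begin{enumerate}
\item[(G1)] The chords of $(P,T)$ disjoint from $vt_j$ are exactly the chords of $(P',T_j)$.
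\item[(G2)] For $a\in P'$, a chord of $(P',T_j)$ is disjoint from $av$ if and only if it is disjoint from $at_j$.
\end{enumerate}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.7]
\draw[gray] (0,0) circle[radius=1];
\draw[very thick] (85:1)--(10:1);
\draw (215:1)--(85:1);
\draw[dashed] (215:1)--(10:1);
\draw (250:1)--(-55:1);
\draw (170:1)--(125:1);
\foreach \t in {170,215,125,250,85} \fill (\t:1) circle[radius=1.1pt];
\foreach \t in {45,10,-55} \draw[fill=white] (\t:1) circle[radius=1.1pt];
\draw (215:1.17) node{$a$} (85:1.15) node{$v$};
\draw (45:1.18) node{$t_1$} (10:1.18) node{$t_2$} (-55:1.18) node{$t_3$};
\end{tikzpicture}
\caption{A configuration with three terminals (hollow). The end of the chord $av$ can slide to $t_2$ without crossing any chord of $(P',T_2)$ which is disjoint from $av$.}\label{fig}
\end{figure}

Let $\varphi_j:A_j\to B$ send each generator to the generator of the same name. We need a second homomorphism between these groups.

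\begin{lem}\label{lem: psi}
There is a homomorphism $\psi_j:A_j\to B$ which agrees with $\varphi_j$ on the chords of $(P',T_j)$ and satisfies, for all $a\in P'$,
\[
\psi_j(x_{av})=\begin{cases}x_{at_j}\,x_{av}&\text{if $v$ is upper,}\\ x_{av}\,x_{at_j}&\text{if $v$ is lower.}\end{cases}
\]
Both $\varphi_j$ and $\psi_j$ are injective.
\end{lem}

\begin{proof}
Only the relations of $A_j$ involving $v$ need to be checked. Those of type (R1) are preserved by (G2).

For (R2), put $(u,w)=(v,t_j)$ if $v$ is upper and $(u,w)=(t_j,v)$ if $v$ is lower. In both cases the proposed image of $x_{av}$ is $g_a=x_{aw}x_{au}$, and $u$ precedes $w$ clockwise along the right side of the circle. Let $a<b$ be points of $P'$. If $b$ is upper, the clockwise order of the four points is $a,b,u,w$. So $aw$ and $bu$ are disjoint, and
\[
x_{ab}\,g_b\,x_{ab}^{-1}=(x_{bw}x_{aw})(x_{bu}x_{au})=(x_{bw}x_{bu})(x_{aw}x_{au})=g_bg_a.
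\]
If $b$ is lower, the order is $a,u,w,b$. So $bw$ and $au$ are disjoint, and
\[
x_{ab}^{-1}\,g_b\,x_{ab}=(x_{aw}x_{bw})(x_{au}x_{bu})=(x_{aw}x_{au})(x_{bw}x_{bu})=g_ag_b.
\]
Thus $\psi_j$ is well defined.

If we set $x_{at}=1$ for all $a\in P'$ and $t\in\{t_1,\dots,t_j\}$, then each relation of $B$ involving these terminals becomes trivial, and the others are the relations of $A_j$. This defines a homomorphism $B\to A_j$ which is left inverse to both $\varphi_j$ and $\psi_j$.
\end{proof}

\begin{prop}\label{prop: HNN}
Let $s_j=x_{vt_j}$ if $v$ is upper and $s_j=x_{vt_j}^{-1}$ if $v$ is lower. Then $G(P,T)$ is the HNN extension
\[
G(P,T)=\cyc{B,s_1,\dots,s_h\mid s_j^{-1}\varphi_j(g)s_j=\psi_j(g)\text{ for }g\in A_j,\ 1\le j\le h}.
\]
\end{prop}

\begin{proof}
The generators of $G(P,T)$ are those of $B$ together with the $x_{vt_j}$. The relations containing no $x_{vt_j}$ are those of $B$. By (G1), the relations (R1) containing $x_{vt_j}$ say that $s_j$ commutes with the generators belonging to chords of $(P',T_j)$. The relations (R2) containing $x_{vt_j}$ are those for the triples $a<v<t_j$, and they rearrange to $s_j^{-1}x_{av}s_j=\psi_j(x_{av})$. Together these are the stated relations, as $g$ runs through the generators of $A_j$.
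\end{proof}

The case $h=0$ is allowed; then $G(P,T)=B$.

\begin{summ}
By Section \ref{sec1}, the group $G(P,T)$ is an HNN extension whose base group and associated subgroups are of the same kind, with $P$ replaced by the smaller set $P'$.
\end{summ}

\section{Homology of $G(P,T)$}\label{sec2}

We now find a basis for the integral homology of every $G(P,T)$.

\subsection{Tori and the Mayer--Vietoris sequence}

Pairwise commuting elements $g_1,\dots,g_k$ of a group $G$ define a homomorphism $\ZZ^k\to G$. Write $\cyc{g_1,\dots,g_k}\in H_k(G)$ for the image of the fundamental class of the $k$-torus; for $k=0$ this is $1\in H_0(G)$. These classes are natural in $G$, and reordering the $g_i$ changes at most the sign. We use two standard properties.
\begin{enumerate}
\item[(T1)] The map $g\mapsto\cyc{g,g_2,\dots,g_k}$ is a homomorphism from the centralizer $C$ of $g_2,\dots,g_k$ to $H_k(G)$. Indeed, it is the composite
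\[
C\to H_1(C)\to H_k(C\times\ZZ^{k-1})\to H_k(G),
\]
where the middle map is the cross product with the fundamental class.
\item[(T2)] For cohomology classes $\xi,\eta$ of degrees $i$ and $k-i$ with coefficients in a commutative ring,
\[
(\xi\eta)\cyc{g_1,\dots,g_k}=\sum_{I}\pm\,\xi\cyc{g_m\mid m\in I}\cdot\eta\cyc{g_m\mid m\notin I},
\]
where $I$ runs over the $i$-element subsets of $\{1,\dots,k\}$. Indeed, by naturality we may take $G=\ZZ^k$, whose cohomology is an exterior algebra.
\end{enumerate}

Let $G$ be an HNN extension of the form in Proposition \ref{prop: HNN}, with all $\varphi_j,\psi_j$ injective. Attaching cylinders $K(A_j,1)\times[0,1]$ to $K(B,1)$ along $\varphi_j$ and $\psi_j$ gives a $K(G,1)$ \cite[Theorem 1B.11]{Ha}. So there is an exact sequence \cite[VII.9]{Br}
\begin{equation}\label{eq: MV}
\cdots\to\bigoplus_jH_k(A_j)\xrightarrow{\ \delta\ }H_k(B)\to H_k(G)\xrightarrow{\ \partial\ }\bigoplus_jH_{k-1}(A_j)\xrightarrow{\ \delta\ }\cdots
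\end{equation}
in which $\delta=\psi_{j*}-\varphi_{j*}$ on the $j$-th summand. Suppose that $g_1,\dots,g_k\in A_j$ commute and that $\varphi_j(g_i)=\psi_j(g_i)$ for all $i$. The product of their torus with $[0,1]$ then closes up to a $(k+1)$-torus which runs once through the $j$-th cylinder. Hence
\begin{equation}\label{eq: boundary}
\partial\cyc{s_j,\varphi_j(g_1),\dots,\varphi_j(g_k)}=\pm\cyc{g_1,\dots,g_k}\in H_k(A_j).
\end{equation}

\subsection{Basic matchings}

\begin{defn}
A \emph{matching} of $(P,T)$ is a set $\sigma$ of pairwise disjoint chords of $(P,T)$. It \emph{uses} the endpoints of these chords. It is \emph{basic} if it uses every $p\in P$ such that $a<p<b$ for some $ab\in\sigma$. No condition is placed on the terminals.

By (R1), the generators belonging to a matching $\sigma$ with $k$ chords commute. Listing them in order of their left endpoints, we get a class
\[
[\sigma]=\cyc{x_{ab}\mid ab\in\sigma}\in H_k(G(P,T)).
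\]
\end{defn}

\begin{thm}\label{thm: basis}
For every configuration $(P,T)$, the group $H_*(G(P,T))$ is free abelian, with basis the classes $[\sigma]$ of the basic matchings of $(P,T)$.
\end{thm}

\begin{proof}
We use induction on the size of $P$. If $P=\emptyset$, the group is trivial and the only matching is the empty one. Otherwise we apply \eqref{eq: MV} to Proposition \ref{prop: HNN}; the theorem holds for $B$ and for each $A_j$. Call a basic matching of $(P',T\cup\{v\})$ \emph{bad} if it uses a point of $T$ but does not use $v$, and \emph{good} otherwise.

\emph{The map $\delta$.} Consider a basis element $[\tau]$ of $H_*(A_j)$, so that $\tau$ is a basic matching of $(P',T_j\cup\{v\})$. If $\tau$ does not use $v$, then $\varphi_j$ and $\psi_j$ agree on its chords, and $\delta[\tau]=0$.

Suppose instead that $av\in\tau$, and let $\tau'$ be obtained by replacing $av$ with $at_j$. This is a matching by (G2). It is basic because $av$ and $at_j$ have the same points of $P'$ between their ends. So it is bad. Both $x_{av}$ and $x_{at_j}$ commute with the generators belonging to the other chords of $\tau$. Therefore (T1) gives $\psi_{j*}[\tau]=[\tau]+[\tau']$ in $H_*(B)$, that is,
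\[
\delta[\tau]=[\tau'].
\]
Every bad matching arises from exactly one such pair $(j,\tau)$: the index $j$ is the least one for which $t_j$ is used, and $\tau$ is recovered, using (G2), by sliding that endpoint back to $v$.

Thus $\delta$ sends some basis elements to zero and maps the rest bijectively to the bad basis elements of $H_*(B)$. It follows that:
\begin{enumerate}
\item $\coker\delta$ is free, with basis the classes of the good matchings;
\item $\ker\delta$ is free, with basis the classes $[\tau]\in H_*(A_j)$, where $1\le j\le h$ and $\tau$ is a basic matching of $(P',T_j)$.
\end{enumerate}

\emph{The basic matchings of $(P,T)$.} Those which contain no chord $vt_j$ are exactly the good matchings, since a chord has $v$ strictly between its ends if and only if it ends in $T$. By (G1), those which contain $vt_j$ are exactly the sets $\{vt_j\}\cup\tau$ with $\tau$ a basic matching of $(P',T_j)$. For these, \eqref{eq: boundary} gives $\partial[\{vt_j\}\cup\tau]=\pm[\tau]\in H_*(A_j)$.

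Hence, in the exact sequence
\[
0\to\coker\delta\to H_*(G(P,T))\xrightarrow{\ \partial\ }\ker\delta\to0,
\]
the classes of the first kind come from a basis of $\coker\delta$, and those of the second kind map bijectively to a basis of $\ker\delta$. Together they form a basis of the middle term.
\end{proof}

\begin{eg}
Take $P=\{0,1,2\}$ and $T=\{3\}$, with all points upper. Then $G(P,T)$ is the picture group of $1\leftarrow2\leftarrow3$, and $v=2$, $h=1$. The basic matchings for $B$ are $\emptyset$, $\{01\}$, $\{12\}$, $\{13\}$, $\{03,12\}$, and only $\{13\}$ is bad. Those for the subgroup $A_1$ are $\emptyset$, $\{01\}$, $\{12\}$. The map $\delta$ cancels the last of these against $\{13\}$, while the first two give rise to $\{23\}$ and $\{01,23\}$. The Betti numbers are therefore $1,3,2$.
\end{eg}

\begin{summ}
Section \ref{sec2} gives a basis for the homology of $G(P,T)$, and in particular of $G_0(Q_\vare)$, with one torus for each basic matching.
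\end{summ}

\section{Cup products}\label{sec3}

From now on $P=\{0,\dots,n\}$ and $T=\emptyset$. In order to apply (T2) we must know the classes of all subsets of a basic matching, and these subsets need not be basic.

\subsection{Blocks}

\begin{lem}\label{lem: vanishing}
If a matching $\sigma$ is not basic, then $[\sigma]=0$.
\end{lem}

\begin{proof}
There is an unused point $p$ such that some chord of $\sigma$ meets the vertical line through $p$. Let $ac\in\sigma$ be the chord meeting this line closest to $p$, so that $a<p<c$. Any other chord of $\sigma$ is disjoint from $ac$ and does not end at $p$. If it crossed $ap$ or $pc$, it would separate $p$ from $ac$, and so would meet the vertical line closer to $p$. Hence $x_{ap}$ and $x_{pc}$ commute with the generators belonging to $\sigma\setminus\{ac\}$. By (R2), $x_{ac}$ lies in the commutator subgroup of the group generated by these two elements. So $[\sigma]=0$ by (T1).
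\end{proof}

\begin{defn}
The \emph{extended support} of a matching $\sigma$ is the union $|\sigma|\subset\RR$ of the closed intervals $[a,b]$ for $ab\in\sigma$. A \emph{block} is a nonempty basic matching whose extended support is connected.
\end{defn}

A matching is basic exactly when it uses every integer in its extended support. In particular, a block with $k$ chords has extended support $[p,q]$ with $q-p=2k-1$. Write $C_k=\frac1{k+1}\binom{2k}k$.

\begin{lem}\label{lem: blocks}
\begin{enumerate}
\item[(a)] Let $\sigma,\tau$ be basic matchings. There is a matching which is the disjoint union of $\sigma$ and $\tau$ if and only if $|\sigma|\cap|\tau|=\emptyset$. In that case $\sigma\cup\tau$ is basic.
\item[(b)] Every basic matching is, in a unique way, a union of blocks with pairwise disjoint extended supports.
\item[(c)] If $0\le p<q\le n$ and $q-p=2k-1$, there are $C_{k-1}$ blocks with extended support $[p,q]$.
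\end{enumerate}
\end{lem}

\begin{proof}
(a) If the extended supports meet, they share an integer, and this point is used by both $\sigma$ and $\tau$. If they do not meet, the chords of $\sigma$ are disjoint from those of $\tau$, and the union uses every integer in its extended support.

(b) Group the chords according to the connected components of the extended support.

(c) There are $C_k$ ways to join $2k$ points on a circle in pairs by disjoint chords, whatever their positions. For the points $p,\dots,q$ all these matchings are basic. By (a) and (b), each consists of a block on $[p,p+2j-1]$, for some $1\le j\le k$, and an arbitrary matching using all of the remaining $2(k-j)$ points. By induction on $k$, the number $N$ of blocks on $[p,q]$ satisfies
\[
C_k=N+\sum_{j=1}^{k-1}C_{j-1}C_{k-j}.
\]
The Catalan recursion $C_k=\sum_{j=1}^kC_{j-1}C_{k-j}$ gives $N=C_{k-1}$.
\end{proof}

\subsection{The cohomology ring}

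Let $R$ be a nonzero commutative ring. By Theorem \ref{thm: basis} and the universal coefficient theorem,
\[
H^k(G_0(Q_\vare);R)=\Hom(H_k(G_0(Q_\vare)),R).
\]
This is a free $R$-module with basis the classes $\sigma^*$ dual to the $[\sigma]$, where $\sigma$ runs over the basic matchings with $k$ chords. When $\sigma$ is a block, we call $\sigma^*$ a \emph{dual block} with extended support $|\sigma|$.

\begin{rem}
Up to sign, these are the dual blocks of \cite[Definition 5.2.1]{ITW}. The following dictionary is not used in the proof. The weight $w$ of a matching $\sigma$ is the sum of its roots, and $w_i=w_{i+1}$ exactly when $i$ is unused. So $\sigma$ is basic when $w_i=w_{i+1}>0$ never occurs, which is the condition in \cite[Proposition 4.4.7]{ITW}. The corresponding closed cell of the picture space is the torus on the loops $x_{ab}$, $ab\in\sigma$, and it represents $\pm[\sigma]$.

For a block $\sigma$ on $[p,q]$, the class in \cite{ITW} is the pullback of the dual of $[\sigma]$ along the retraction $r_{pq}$ onto the picture group of the points $p,\dots,q$. This retraction kills the $x_{ab}$ with $[a,b]\not\subseteq[p,q]$. It sends $[\rho]$ to $[\rho]$ if $|\rho|\subseteq[p,q]$, and to $0$ otherwise. So the pullback is $\sigma^*$.
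\end{rem}

\begin{prop}\label{prop: product}
For basic matchings $\sigma$ and $\tau$,
\[
\sigma^*\tau^*=\begin{cases}\pm(\sigma\cup\tau)^*&\text{if }|\sigma|\cap|\tau|=\emptyset,\\ 0&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem: vanishing}, $\sigma^*$ vanishes on the class of every matching other than $\sigma$, basic or not, and similarly for $\tau^*$. So, by (T2), the value of $\sigma^*\tau^*$ on a basis element $[\rho]$ is $\pm1$ if $\rho$ is the disjoint union of $\sigma$ and $\tau$, and is $0$ otherwise. Now apply Lemma \ref{lem: blocks}(a).
\end{proof}

\begin{thm}[Igusa--Todorov--Weyman {\cite[Theorem 5.3.1]{ITW}}]\label{thm: main}
Let $Q$ be a quiver of type $A_n$ with any orientation, and let $R$ be $\ZZ$ or any other nonzero commutative ring.
\begin{enumerate}
\item The dual blocks generate $H^*(G_0(Q);R)$ as an $R$-algebra.
\item A dual block of degree $k$ has extended support $[p,q]\subseteq[0,n]$ with $q-p=2k-1$, and each such interval with integer endpoints carries $C_{k-1}$ dual blocks.
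\item A product of dual blocks is nonzero if and only if the extended supports of the factors are pairwise disjoint.
\item The nonzero products, with their factors written from left to right and with the empty product $1$ included, form an $R$-basis of $H^*(G_0(Q);R)$.
\end{enumerate}
\end{thm}

\begin{proof}
Statement (2) is Lemma \ref{lem: blocks}(c). By Proposition \ref{prop: product}, a product $\sigma_1^*\cdots\sigma_m^*$ of dual blocks equals $\pm(\sigma_1\cup\dots\cup\sigma_m)^*$ if the extended supports are pairwise disjoint, and is zero otherwise. This proves (3). By Lemma \ref{lem: blocks}(b), each basis element $\sigma^*$ arises, up to sign, from exactly one set of blocks. This proves (4) and (1).
\end{proof}

\begin{cor}
The algebra $H^*(G_0(Q);R)$ is the graded commutative $R$-algebra generated by the dual blocks, subject only to $\sigma^*\tau^*=0$ whenever $|\sigma|\cap|\tau|\ne\emptyset$. Up to isomorphism it does not depend on the orientation of $Q$.
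\end{cor}

\begin{proof}
The algebra with this presentation maps to $H^*(G_0(Q);R)$, and it is spanned by the monomials in (4), whose images are a basis. By (2), the presentation depends only on $n$.
\end{proof}

\begin{cor}
The rank of $H^k(G_0(Q);\ZZ)$ is the ballot number $\binom{n+1}k-\binom{n+1}{k-1}$ if $0\le2k\le n+1$, and is zero otherwise.
\end{cor}

\begin{proof}
We may take all points to be upper. Given a basic matching with $k$ chords, write a closing bracket at each right endpoint and an opening bracket at every other point. Pairing the brackets recovers the matching. This is a bijection onto the words with $n+1-k$ opening and $k$ closing brackets in which no initial segment has more closing than opening brackets. These words are counted by the ballot number.
\end{proof}

\begin{summ}
In Section \ref{sec3} the cup products were evaluated on the tori of Section \ref{sec2}. This yields the presentation of the cohomology ring by dual blocks for all orientations and all coefficient rings.
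\end{summ}

\end{document}
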